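\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Central Fibres of Quantum Nilpotent Algebras\\ at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
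We describe all the central fibres, and the completions along them, of a quantum nilpotent algebra at a good root of unity. The tool is a deleting derivations algorithm which can be applied at any variable and never passes to a quotient. Every fibre turns out to be a crossed product of a finite abelian group with a local algebra, which is the restricted form of a smaller quantum nilpotent algebra. This determines all blocks and Cartan invariants, and reduces all extension groups to those of one trivial module. For a quantum Schubert cell algebra $U^u$ the smaller algebra is $U^v$ with $v\le u$, and we obtain every fibre by generators and relations. The same follows for quantum matrices, quantum Borel subalgebras and the quantised function algebra $\oh_\epsilon[G]$ at every point of $G$. This completes a description which Brown and Gordon obtained at special points.
\end{abstract}

In \cite{LLR}, Launois, Lopes and Rogers carried Cauchon's deleting derivations algorithm \cite{Cau} over to roots of unity. They used it to compute PI degrees and to construct irreducible representations of completely prime quotients of quantum nilpotent algebras. At a root of unity of order $\ell$, such an algebra $\bar A$ on $N$ generators is typically free of rank $\ell^N$ over a central polynomial algebra $Z_0$. Its finite-dimensional representations are then governed by the \emph{central fibres} $A_\chi=\bar A/\mathfrak m_\chi\bar A$, for $\chi\in\mathrm{MaxSpec}\,Z_0$, and by the corresponding completions $\hat A_\chi$. The usual algorithm cannot see these algebras. It factors out each variable that vanishes, and so forgets how the simple modules are glued together.

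More is known about the simple modules than about the fibres. De Concini, Kac and Procesi showed that fibres are constant along symplectic leaves, and conjectured a formula for the dimensions of simple modules \cite{DKP92,DKP95}. Panov proved this formula for large $\ell$ and studied the number of simple modules and the quivers \cite{Pan1,Pan2}. Azumaya loci are treated in \cite{BY,MNTY}. For $\oh_\epsilon[G]$, following \cite{DL,DP97}, Brown and Gordon \cite{BG02} found the blocks and the representation type of all fibres, but could identify the fibres themselves only for certain $g\in G$. Other families are still being examined one at a time; see for instance \cite{Tang}. We know of no description of all the fibres even for quantum matrices or for $U^+_\epsilon(\g)$.

This paper gives such a description. To each $\chi$ we attach, by an algorithm, a diagram $w\subseteq\iv1N$ and a quantum nilpotent algebra $B$ on $|w|$ generators $y_b$. We prove (Theorem \ref{slice}) that
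\[
\hat A_\chi\cong \hat B[[\tau_1,\dots,\tau_{N-|w|}]]\rtimes\C_M[\Gamma],\qquad
A_\chi\cong \bar B/\langle y_b^\ell\rangle\rtimes\C_M[\Gamma].
\]
Here $\bar B/\langle y_b^\ell\rangle$ is local and $\C_M[\Gamma]$ is a twisted group algebra of $(\Z/\ell\Z)^{N-|w|}$. The blocks and Cartan invariants can then be read off from the commutation matrix (Corollary \ref{blocks}). For a quantum Schubert cell algebra $U^u$, the transverse algebra can be taken to be another one, $U^v$ (Theorem \ref{schubert}). The fibres of $\oh_\epsilon[G]$ follow (Theorem \ref{OG}). We end by listing the fibres of $U_\epsilon^+(\mathfrak{so}_5)$, the example considered in \cite{LLR}.

The main new step is Theorem \ref{delete}: inverting \emph{any} generator of a quantum nilpotent algebra leaves a quantum nilpotent algebra in the remaining generators. For the last generator this is Cauchon's theorem. Its geometric models are the local product structure of Schubert varieties \cite[Appendix]{KL} and the opening of a crossing in a braid variety \cite{CGGS}. Related localisations at generic parameters appear in \cite{Gor}. We work over $\C$, with a one-parameter family, at roots of unity which are good in the sense of Section \ref{sec1}. For quantum matrices this means any odd order. At other roots of unity we obtain only the partial result of Remark \ref{bad}.

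\section{Quantum nilpotent algebras and their central fibres}\label{sec1}

Fix $\ell>1$ and a primitive $\ell$th root of unity $\epsilon\in\C$. Let $R$ be the localisation of $\C[q]$ at $\langle q-\epsilon\rangle$. It is a discrete valuation ring with uniformiser $\hbar=q^\ell-1$. For an $R$-algebra $A$ we put $\bar A=A/\hbar A$. Since we shall invert generators, we allow some of them to be invertible from the start.

\begin{hypothesis}\label{hyp}
Let $I\subseteq\iv1N$, $A_0=R$ and $A=A_N$, where $A_k=A_{k-1}[x_k;\sigma_k,\delta_k]$ for $k\notin I$ and $A_k=A_{k-1}[x_k^{\pm1};\sigma_k]$ for $k\in I$. We assume the following.
\begin{enumerate}[H1:]
\item $A$ is graded by a lattice $L$, with $\deg x_k=\beta_k$. There are $\eta_k\in\Hom(L,\Z)$ such that $\sigma_k(a)=q^{\eta_k(\deg a)}a$ for homogeneous $a\in A_{k-1}$, and $s_k:=\eta_k(\beta_k)\ne0$.
\item Each $\delta_k$ is locally nilpotent and kills the $x_i$ with $i\in I$, $i<k$.
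\item Each $X_k:=x_k^\ell$ is central in $\bar A$.
\end{enumerate}
\end{hypothesis}

We call $A$ a \emph{quantum nilpotent family}, and we say that $\ell$ is \emph{good} if it is prime to every $s_k$. When $I=\emptyset$, conditions H1 and H2 say that $A\otimes_R\C(q)$ is a uniparameter CGL extension. Let $M=(m_{kl})$ be the skew-symmetric matrix with $m_{kl}=\eta_k(\beta_l)$ for $l<k$. For $i\in I$ we have $x_ix_k=q^{m_{ik}}x_kx_i$ for all $k$.

The derivation $\delta_k$ has degree $\beta_k$, so $\delta_k\sigma_k=q_k\sigma_k\delta_k$ with $q_k=q^{-s_k}$. Put $d_{k,n}=\delta_k^n/(n)!_{q_k}$. We have the usual identities
\begin{equation}\label{leibniz}
x_k^na=\sum_{i=0}^n\binom ni_{q_k}\sigma_k^{n-i}\delta_k^i(a)\,x_k^{n-i},\qquad
d_{k,n}(ab)=\sum_{i=0}^n\sigma_k^{n-i}d_{k,i}(a)\,d_{k,n-i}(b).
\end{equation}
We also use an observation going back to \cite{AD}. The division ring of fractions of a quantum torus embeds in a ring of Mal'cev--Neumann series. Taking the constant coefficient gives a \emph{trace} on it, that is, a linear form with $\mathrm{tr}(ab)=\mathrm{tr}(ba)$ and $\mathrm{tr}(1)=1$.

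The first lemma relates our setting to that of \cite{LLR}.

\begin{lemma}\label{divided}
Assume H1 and H2, and let $\ell$ be good. If H3 holds, then every $d_{k,n}$ preserves $A_{k-1}$. When $I=\emptyset$ the converse is true, and $\bar A$ then satisfies \cite[Hypothesis 1.2]{LLR}.
\end{lemma}
\begin{proof}
The factorial $(n)!_{q_k}$ is a unit times $\hbar^{\lfloor n/\ell\rfloor}$. Hence all $d_{k,n}$ preserve $A_{k-1}$ if and only if $\delta_k^\ell\equiv0$ modulo $\hbar$. By \eqref{leibniz}, this happens if and only if $X_k$ is central in $\bar A_k$.

Suppose that this holds for all $k$ and that $I=\emptyset$. The reductions of the $d_{k,n}$ are the higher derivations required in \cite{LLR}, so $\Frac(\bar A)$ has a trace by \cite[Theorem 2.8]{LLR}. Let $l>k$ and assume that $X_k$ is central in $\bar A_{l-1}$. If $c=\delta_l(X_k)$ were nonzero, we would have $[c^{-1}x_l,X_k]=1$, which the trace forbids. So $X_k$ is central in $\bar A_l$.
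\end{proof}

Let $Z_0\subseteq\bar A$ be generated by the $X_k$ and the $X_i^{-1}$, $i\in I$. For $\chi\in\mathrm{MaxSpec}\,Z_0$ put
\[
A_\chi=\bar A/\mathfrak m_\chi\bar A,\qquad \hat A_\chi=\varprojlim\bar A/\mathfrak m_\chi^n\bar A .
\]
Both algebras are graded by $L/\ell L$. Every finite-dimensional $\bar A$-module is a direct sum of modules over the various $\hat A_\chi$.

\begin{lemma}\label{centre}
If $\ell$ is good, then $Z_0$ is the sum of the homogeneous components of the centre of $\bar A$ with degrees in $\ell L$.
\end{lemma}
\begin{proof}
Order the monomials $x_1^{n_1}\cdots x_N^{n_N}$ lexicographically, comparing $n_N$ first. Leading monomials multiply as in the quantum torus with matrix $M$. Let $z\notin Z_0$ be central with degree in $\ell L$. After subtracting an element of $Z_0$, we may assume that its leading exponent $\mathbf n$ is not in $\ell\Z^N$. Let $k$ be maximal with $\ell\nmid n_k$. Since $z$ commutes with $x_k$, we have $\sum_{l<k}m_{kl}n_l\equiv0$ modulo $\ell$. Therefore $0\equiv\eta_k(\deg z)\equiv s_kn_k$, a contradiction.
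\end{proof}

Let $\ell$ be good. For $f\in Z_0$ choose a lift $\tilde f\in A$ whose components have degrees in $\ell L$. Then $\hbar^{-1}[\tilde f,-]$ induces a derivation $\partial_f$ of $\bar A$ which preserves the $L/\ell L$-grading. By Lemma \ref{centre} it preserves $Z_0$, and $\{f,f'\}=\partial_f(f')$ is a Poisson bracket on $Z_0$.

For $a<b$, the bracket $\{X_b,X_a\}$ is a polynomial in $X_b$ whose constant coefficient is the reduction of $\hbar^{-1}\delta_b^\ell(x_a^\ell)$. So \eqref{leibniz} gives
\begin{equation}\label{bracket}
\{X_b,X_a\}\in\sum_{n_1+\dots+n_\ell=\ell}c_{\mathbf n}\,d_{b,n_1}(x_a)\cdots d_{b,n_\ell}(x_a)+X_bZ_0,\qquad c_{\mathbf n}\in\C^*.
\end{equation}

The next lemma is the integration argument of \cite{DKP92}; see also \cite[Theorem 4.2]{BG03}.

\begin{lemma}\label{flow}
Let $\ell$ be good and let $\chi,\chi'$ lie on the same symplectic leaf. Then there is an $L/\ell L$-graded isomorphism $\hat A_\chi\cong\hat A_{\chi'}$ which induces an isomorphism $A_\chi\cong A_{\chi'}$.
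\end{lemma}
\begin{proof}
View $\bar A$ as the sections of a bundle of finite-dimensional algebras over $\mathrm{MaxSpec}\,Z_0$. The derivation $\partial_f$ is a linear vector field on this bundle, lying over the Hamiltonian field of $f$. Its flow exists as long as the Hamiltonian flow does, and consists of local analytic isomorphisms of bundles of graded algebras. These identify the completed stalks. Any two points of a leaf are joined by finitely many Hamiltonian paths.
\end{proof}

\section{Deleting derivations at an arbitrary variable}

In this section $\ell$ need not be good. Let $A$ be a quantum nilpotent family and let $j\notin I$. As $\delta_j$ is locally nilpotent, the powers of $x_j$ form an Ore set in $A_j$ \cite[Section 2]{Cau}. The later $\sigma_k$ multiply these powers by units, so they form an Ore set in $A$, and $A_k[x_j^{-1}]$ is an Ore extension of $A_{k-1}[x_j^{-1}]$ for $k>j$. Let $\Theta$ be the automorphism $a\mapsto x_jax_j^{-1}$ of $A[x_j^{-1}]$.

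\begin{theorem}\label{delete}
With this notation the following hold.
\begin{enumerate}[(i)]
\item $A[x_j^{-1}]$ is the direct sum of the eigenspaces of $\Theta$ for the eigenvalues $q^n$, $n\in\Z$. We call $n$ the \emph{$\Theta$-degree}.
\item Let $x_k'$ be the component of $x_k$ of $\Theta$-degree $m_{jk}$. It is either the highest or the lowest nonzero component of $x_k$.
\item $A[x_j^{-1}]$ is a quantum nilpotent family with generators $x_1',\dots,x_N'$, with inverted set $I\cup\{j\}$, and with the same $\beta_k$ and $\eta_k$ as $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
In Steps 1 to 3 we extend scalars to $\C(q)$.

\emph{Step 1: the earlier variables.} For homogeneous $a\in A_{j-1}$ we have
\[
\Theta\bigl(\delta_j^n(a)x_j^{-n}\bigr)=q^{\eta_j(\deg a)+ns_j}\,\delta_j^n(a)x_j^{-n}+\delta_j^{n+1}(a)x_j^{-n-1}.
\]
So $\Theta$ is triangular, with distinct eigenvalues, on the finite-dimensional span of these elements. It is therefore diagonalisable on $A_j[x_j^{-1}]$. The component of $a$ of $\Theta$-degree $\eta_j(\deg a)$ has the form
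\begin{equation}\label{cauchon}
f(a)=a+\sum_{n\ge1}c_n\,\delta_j^n(a)x_j^{-n},\qquad c_n\in\C(q).
\end{equation}
The other components have $\Theta$-degrees $\eta_j(\deg a)+ns_j$ with $n\geq1$. Thus $f(a)$ is an extreme component, on the same side for all $a$, and $f$ is an injective algebra homomorphism. It is Cauchon's homomorphism. By \eqref{cauchon} and induction on the nilpotence index,
\[
A_j[x_j^{-1}]=f(A_{j-1})[x_j^{\pm1};\sigma_j],\qquad x_k'=f(x_k)\quad(k<j).
\]
Applying this step to the non-inverted variables in decreasing order is Cauchon's algorithm. It shows that $\Frac(A)$ is the division ring of a quantum torus, so $\Frac(A)$ has a trace.

\emph{Step 2: diagonalising the later variables.} An inverted variable is already an eigenvector. Let $k>j$ with $k\notin I$, and assume that $\Theta$ is diagonalisable on $S=A_{k-1}[x_j^{-1}]$, with eigenvalues in $q^\Z$. Put $m=m_{jk}$. Since $\Theta(x_k)\in q^mx_k+S$, there are $u_n\in S$ of degree $\beta_k$ and $\Theta$-degree $n\ne m$ such that $x_k'=x_k-\sum u_n$ satisfies
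\[
\Theta(x_k')=q^mx_k'+r,\qquad r\in S,\quad\Theta(r)=q^mr.
\]
If $r\ne0$, then $z=r^{-1}x_k'$ satisfies $x_jzx_j^{-1}=z+q^{-m}$, which the trace forbids. So $r=0$, and $\Theta$ is diagonalisable on
\[
A_k[x_j^{-1}]=S[x_k';\sigma_k,\delta_k'],\qquad \delta_k'(a)=x_k'a-\sigma_k(a)x_k'.
\]
We have $\delta_k'(x_j)=0$. Conjugation by $x_i$, for $i\in I$, commutes with $\Theta$. Hence $x_i$ commutes with every $x_l'$ as it does with $x_l$.

\emph{Step 3: local nilpotence.} Suppose that $u=u_n\neq0$ is the highest or the lowest component of $x_k$. The corresponding extreme component of $\delta_k^p(x_j)$ is obtained by applying $a\mapsto ua-\sigma_k(a)u$ to $x_j$ exactly $p$ times. This map sends $u^ix_j$ to $(1-q^{is_k+n-m})u^{i+1}x_j$. So that component is
\[
\prod_{i=0}^{p-1}(1-q^{is_k+n-m})\;u^px_j .
\]
It vanishes for large $p$, so $n-m$ and $s_k$ have opposite signs. All the nonzero $u_n$ therefore lie on one side of $m$, which proves (ii).

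It follows that, for a $\Theta$-eigenvector $a\in A_{k-1}$, the element $\delta_k'^{\,p}(a)$ is the extreme possible component of $\delta_k^p(a)$. It thus vanishes for large $p$. The algebra $S$ is spanned by the elements $ax_j^{-i}$ with $a$ of this kind, and $\delta_k'(x_j)=0$. Hence $\delta_k'$ is locally nilpotent on $S$.

\emph{Step 4: integrality.} By H3, the operator $\Xi=(\Theta^\ell-1)/\hbar$ preserves each of the $R$-algebras $A_k[x_j^{-1}]$, $k\ge j$. In $\Theta$-degree $n$ it acts by $(q^{n\ell}-1)/(q^\ell-1)$, which is congruent to $n$ modulo $\hbar$. In characteristic zero the differences of these eigenvalues are units of $R$. So the components of any element are obtained from it by polynomials in $\Xi$ with coefficients in $R$. This proves (i). It also shows that the $u_n$ and the coefficients $c_n\delta_j^n(a)$ in \eqref{cauchon} are defined over $R$, so the descriptions in Steps 1 and 2 hold over $R$.

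It remains to check H3. The $\Theta$-grading descends to $\bar A[x_j^{-1}]$, whose centre is therefore graded. By (ii), $x_k'^{\,\ell}$ is a component of $x_k^\ell$, so it is central.
\end{proof}

\begin{remark}\label{bad}
On an indecomposable finite-dimensional $\bar A$-module, each $x_k$ is invertible or nilpotent, by H3. We can apply Theorem \ref{delete} for as long as some non-inverted generator is invertible on it. At any root of unity, this reduces the study of the module to the case where all non-inverted generators act nilpotently.
\end{remark}

Now let $\ell$ be good. By Lemma \ref{centre}, the algebra $Z_0$ attached to $A[x_j^{-1}]$ is $Z_0[X_j^{-1}]$. On it $\Xi$ induces the derivation $X_j^{-1}\{X_j,-\}$, which acts by $n$ in $\Theta$-degree $n$. Poisson ideals of $Z_0[X_j^{-1}]$ are therefore $\Theta$-graded. In particular,
\begin{equation}\label{stay}
\text{a Poisson ideal of }Z_0[X_j^{-1}]\text{ which contains }x_k^\ell\text{ also contains }x_k'^{\,\ell}.
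\end{equation}

\section{Structure of the central fibres}

From now on $A$ is a quantum nilpotent family with $I=\emptyset$, and $\ell$ is good.

\subsection{The algorithm}\label{algorithm}

Fix $\chi$. The functions vanishing on the symplectic leaf through $\chi$ form a Poisson prime ideal $\mathfrak p$ of $Z_0$. For $j=N,N-1,\dots,1$ in turn, we look at the $\ell$th power of the current $j$th generator.
\begin{itemize}
\item If it is not in $\mathfrak p$, colour $j$ white, apply Theorem \ref{delete} at $j$, and extend $\mathfrak p$ to the localisation.
\item If it is in $\mathfrak p$, colour $j$ black and change nothing.
\end{itemize}
The set $w$ of black indices is the \emph{diagram} of $\chi$. Write $\bar w$ for its complement.

The output is a localisation $C$ of $A$ which depends only on $w$. It is a quantum nilpotent family with invertible generators $t_i$ ($i\in\bar w$) and further generators $z_b$ ($b\in w$). By \eqref{stay}, all the $Z_b=z_b^\ell$ lie in $\mathfrak p$. Let $o$ be the point at which $t_i^\ell=1$ and $Z_b=0$ for all $i$ and $b$.

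We need one more grading of $C$. Give the monomial with exponent $\mathbf n\in\Z^N$ the degree $\varpi(\mathbf n)\in\Z^{\bar w}$, where
\[
\varpi(\mathbf n)_i=\eta_i\Bigl(\sum_kn_k\beta_k\Bigr)-\sum_km_{ik}n_k .
\]
This is an algebra grading, because the first term comes from the $L$-grading and the second from conjugation by $t_i$. On the standard basis we have $\varpi(e_k)_i=0$ for $k<i$, and $\varpi(e_i)_i=s_i$. So the restriction of $\varpi$ to $\Z^{\bar w}$ is triangular, with determinant $s=\prod_{i\in\bar w}s_i$ prime to $\ell$. Composing $\varpi$ with the inverse of this restriction gives a grading $\pi$ of $C$ with values in $\frac1s\Z^{\bar w}$. The generator $t_i$ has $\pi$-degree $e_i$. The $\pi$-degree $\pi_b$ of $z_b$ is supported on indices smaller than $b$.

\begin{proposition}\label{chart}
With this notation the following hold.
\begin{enumerate}[(i)]
\item The ordered monomials involving at least one $z_b$ span an ideal of $\bar C$.
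\item There are compatible $L/\ell L$-graded isomorphisms $\hat A_\chi\cong\hat C_o$ and $A_\chi\cong C_o$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\mathfrak p$ is prime and contains none of the inverted elements, the leaf of $\chi$ has a point $\chi'$ in the spectrum of the localised $Z_0$. All the $Z_b$ vanish at $\chi'$.

(i) Let $J_k$ be the span of such monomials in $\bar C_k$. We show by induction that it is an ideal. It suffices to prove that $\delta_b(z_a)\in J_{b-1}$ for $a<b$ in $w$, given that $J_{b-1}$ is an ideal.

Modulo $J_{b-1}$, the element $\delta_b(z_a)$ is a Laurent polynomial $c$ in the $t_i$. It is $\pi$-homogeneous, so it is a scalar multiple of a monomial. In \eqref{bracket}, every product other than the one with $n_1=\dots=n_\ell=1$ has a factor $z_a$, and so lies in $J_{b-1}$. Thus the value of $\{Z_b,Z_a\}$ at $\chi'$ is a nonzero multiple of the value of $c^\ell$. This bracket lies in $\mathfrak p$, so $c=0$.

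(ii) Lemma \ref{flow} gives $\hat A_\chi\cong\hat A_{\chi'}$, and localising at central elements that do not vanish at $\chi'$ gives $\hat A_{\chi'}=\hat C_{\chi'}$. The torus attached to the grading $\varpi$ acts on $\bar C$ by $L$-graded automorphisms. As $\varpi$ is injective on $\Z^{\bar w}$, this torus is transitive on the points where all $Z_b$ vanish. So it carries $\chi'$ to $o$.
\end{proof}

\subsection{The transverse algebra}

Let $\Gamma=(\Z/\ell\Z)^{\bar w}$. Let $\C_M[\Gamma]$ be its twisted group algebra, with generators $g_i$ ($i\in\bar w$) and relations
\[
g_i^\ell=1,\qquad g_ig_k=\epsilon^{m_{ik}}g_kg_i .
\]
If $\Gamma$ acts on an algebra $S$, we write $S\rtimes\C_M[\Gamma]$ for the corresponding crossed product.

\begin{theorem}\label{slice}
Let $\chi$ have diagram $w$. There is a quantum nilpotent family $B$, depending only on $w$, with generators $y_b$ $(b\in w)$, no inverted generators and $\ell$ good, which has the following properties.
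\begin{enumerate}[(i)]
\item The $y_b$ generate an ideal of codimension one in $\bar B$. The algebra $\mathfrak b=\bar B/\langle y_b^\ell\mid b\in w\rangle$ is local, of dimension $\ell^{|w|}$.
\item Let $\hat B$ be the completion of $\bar B$ at the point where all $y_b^\ell$ vanish. Then
\[
\hat A_\chi\cong\hat B[[\tau_i\mid i\in\bar w]]\rtimes\C_M[\Gamma],\qquad A_\chi\cong\mathfrak b\rtimes\C_M[\Gamma].
\]
The $\tau_i$ are central, and $g_iy_bg_i^{-1}=\epsilon^{\langle e_i,M(e_b-\pi_b)\rangle}y_b$, the exponent being read in $\Z/\ell\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Adjoin to $R$ a root $q^{1/s^2}$ which specialises to an $\ell$th root of unity. This is possible because $s$ is prime to $\ell$. Enlarge $C$ to $\tilde C$ by adjoining the monomials $t^{\mathbf v}$, $\mathbf v\in\frac1s\Z^{\bar w}$, where $t^{\mathbf v}$ commutes with a monomial of exponent $\mathbf n$ up to the factor $q^{\langle\mathbf v,M\mathbf n\rangle}$. The $\delta_b$ are homogeneous for conjugation by the $t_i$, so they extend by $\delta_b(t^{\mathbf v})=0$.

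Write $1=a_0s+a_1\ell$ with $a_0,a_1\in\Z$. Then $t_i^{1/s}=t_i^{a_0}(t_i^{\ell/s})^{a_1}$, and modulo $\hbar$ the element $t_i^{\ell/s}$ is a central $s$th root of $t_i^\ell$. Such a root exists in $\hat C_o$. So $\hat C_o$ is also the completion of $\tilde C/\hbar\tilde C$ at the point $t_i^{\ell/s}=1$, $Z_b=0$.

Let $B$ be the part of $\tilde C$ of $\pi$-degree zero, and put $y_b=t^{-\pi_b}z_b$. The ordered monomials in the $y_b$ form a basis of $B$, and $\tilde C=\bigoplus_{\mathbf v}Bt^{\mathbf v}$. For $r$ in the subalgebra generated by the earlier $y_a$ we have
\[
y_br=\bigl(t^{-\pi_b}\sigma_b(r)t^{\pi_b}\bigr)y_b+t^{-\pi_b}\delta_b(r).
\]
So $B$ is an iterated Ore extension. Its derivations are locally nilpotent, because $\delta_b$ is homogeneous and kills the $t^{\mathbf v}$. Its automorphisms come from the grading that combines the $L$-grading with conjugation by the $t_i$. Since $\pi_b$ is supported below $b$, the $b$th automorphism multiplies elements of the degree of $y_b$ by the power of $q$ with exponent
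\[
s_b-\langle e_b,M\pi_b\rangle-\langle\pi_b,Me_b\rangle=s_b .
\]
The $y_b^\ell$ are central modulo $\hbar$. Thus $B$ is a quantum nilpotent family with parameter $q^{1/s^2}$, and $\ell$ is good for it.

The first assertion of (i) is Proposition \ref{chart}(i). For the second, we adjoin the $y_b$ one at a time. If the augmentation ideal at one stage is nilpotent, then it is stable under the next automorphism and derivation. It therefore generates a nilpotent ideal at the next stage, with quotient $\C[y_b]/\langle y_b^\ell\rangle$. Hence $\mathfrak b$ is local.

In the completion put $\tau_i=t_i^\ell-1$ and $g_i=t_i(1+\tau_i)^{-1/\ell}$. These elements satisfy the stated relations. Now (ii) follows from $\tilde C=\bigoplus Bt^{\mathbf v}$ and Proposition \ref{chart}(ii).
\end{proof}

\subsection{Blocks, Cartan invariants and extensions}

Define subgroups $\Gamma_1\subseteq\Gamma_0\subseteq\Gamma$ by
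\[
\Gamma_0=\Bigl\{\gamma\ \Big|\ \sum_i\gamma_im_{ik}=0\text{ for all }k\in\bar w\Bigr\},\qquad
\Gamma_1=\Bigl\{\gamma\ \Big|\ \sum_i\gamma_im_{ik}=0\text{ for all }k\in\iv1N\Bigr\}.
\]

\begin{corollary}\label{blocks}
Let $\chi$ have diagram $w$.
\begin{enumerate}[(i)]
\item $A_\chi$ has $|\Gamma_0|$ simple modules, each of dimension $[\Gamma:\Gamma_0]^{1/2}$. It is semisimple if and only if $w=\emptyset$.
\item Both $A_\chi$ and $\hat A_\chi$ have $|\Gamma_1|$ blocks, each with $[\Gamma_0:\Gamma_1]$ simple modules. In particular, the full centre of $\bar A$ has exactly $|\Gamma_1|$ maximal ideals over $\chi$.
\item Every entry of the Cartan matrix of a block of $A_\chi$ equals $\ell^{|w|}/[\Gamma_0:\Gamma_1]$.
\item For simple $A_\chi$-modules $V$ and $V'$,
\begin{align*}
\Ext^\bullet_{A_\chi}(V,V')&\cong\bigl(\Ext^\bullet_{\mathfrak b}(\C,\C)\otimes\Hom_\C(V,V')\bigr)^\Gamma,\\
\Ext^\bullet_{\bar A}(V,V')&\cong\bigl(\Ext^\bullet_{\bar B}(\C,\C)\otimes\Lambda^\bullet\C^{\bar w}\otimes\Hom_\C(V,V')\bigr)^\Gamma .
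\end{align*}
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{slice}, the quotient of $A_\chi$ by its radical is $\C_M[\Gamma]$. The centre of this semisimple algebra is spanned by the $g^\gamma$ with $\gamma\in\Gamma_0$, and the character group of $\Gamma$ permutes its simple modules transitively. This gives (i).

The projective cover of a simple module $V$ is $\mathfrak b\otimes V$. As a $\C_M[\Gamma]$-module, it is the direct sum of the simple modules $y^{\mathbf n}\otimes V$ with $0\le n_b<\ell$. The central character of $y^{\mathbf n}\otimes V$ is that of $V$ multiplied by $\prod\psi_b^{n_b}$, where
\[
\psi_b(\gamma)=\epsilon^{\sum_i\gamma_im_{ib}}\qquad(\gamma\in\Gamma_0).
\]
The $\psi_b$ generate the group of characters of $\Gamma_0/\Gamma_1$, and each such character arises from the same number of $\mathbf n$. This proves (iii) and the statement about $A_\chi$ in (ii). The $g^\gamma$ with $\gamma\in\Gamma_1$ are central in $\hat A_\chi$, so $\hat A_\chi$ has the same blocks. Its centre is the completion of the centre of $\bar A$, which gives the last assertion of (ii).

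Finally, $\Ext$ over a crossed product with a finite group is the invariant part of $\Ext$ over the base algebra. Completion does not change $\Ext$ between modules of finite length. This gives (iv).
\end{proof}

\section{Central fibres of quantum Schubert cells}

Let $\g$ be a complex semisimple Lie algebra, with Weyl group $W$, root lattice $Q$, weight lattice $P$ and simple roots $\alpha_i$. Normalise the invariant form so that $(\alpha,\alpha)=2$ for short roots. Let $\ell$ be odd, and prime to $3$ if $\g$ has a factor of type $G_2$. In this section and the next, $s_i$ denotes a simple reflection.

\subsection{Algebras attached to words}

For any word $\mathbf i=(i_1,\dots,i_N)$, reduced or not, put $u_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=u_{k-1}\alpha_{i_k}$. We write $A_{(a,b)}$, $A_{[a,b)}$ and so on for the subalgebra generated by the $x_k$ with $k$ in the given interval. Call $a<b$ \emph{neighbours} if $i_a=i_b$ and this letter does not occur between $a$ and $b$.

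\begin{definition}
An \emph{algebra of type $\mathbf i$} is a $Q$-graded iterated Ore extension $A$ of $R$, with generators $x_k$ of degree $\beta_k$, such that
\[
p_{ab}:=x_bx_a-q^{-(\beta_a,\beta_b)}x_ax_b\in A_{(a,b)}\qquad(a<b).
\]
It is \emph{nondegenerate} if $p_{ab}\notin\hbar A$ whenever $a$ and $b$ are neighbours.
\end{definition}

Such an algebra can also be built in the reverse order, with derivations $\delta_a^*(r)=x_ar-q^{(\beta_a,\deg r)}rx_a$ on $A_{(a,N]}$. The $\delta_b$ and $\delta_a^*$ are locally nilpotent, by \eqref{leibniz} and induction on the distance between indices. So H1 and H2 hold with $\eta_k=-(\beta_k,-)$, and $\ell$ is good. Over $\C(q)$ these are symmetric CGL extensions in the sense of \cite{GY17}. An interval subalgebra has the type of the corresponding subword, once its grading is moved by an element of $W$.

Let $\mathbf i$ be a reduced word for $u\in W$. The \emph{quantum Schubert cell algebra} $U^u$ is the $R$-subalgebra of $U_q(\g)$ generated by the root vectors $x_k=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$, with the conventions of \cite{Jan}. We use two known facts.
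\begin{itemize}
\item $U^u$ is an algebra of type $\mathbf i$ and satisfies H3. These are the Levendorskii--Soibelman relations and the centrality theorem of De Concini and Kac; see \cite{DKP95,DP93}.
\item $U^u$ is nondegenerate. Indeed, for neighbours $a<b$, the quantum $T$-system identity expresses $p_{ab}$ as a unit of $R$ times a product of quantum minors. See \cite[Proposition 5.5]{GLS} for the simply laced case and \cite{GY21} in general. Quantum minors belong to the dual canonical basis, so they are not divisible by $\hbar$.
\end{itemize}

Rigidity statements like the following one are familiar for symmetric CGL extensions; compare \cite{GY17}. We need a version over $R$.

\begin{lemma}\label{unique}
\begin{enumerate}[(i)]
\item In an algebra of type $\mathbf i$, we have $p_{ab}=0$ unless $i_b$ occurs at a position in $[a,b)$ and $i_a$ occurs at a position in $(a,b]$.
\item Any two nondegenerate algebras of type $\mathbf i$ are isomorphic, by a map that multiplies each generator by a unit of $R$.
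\end{enumerate}
\end{lemma}
\begin{proof}
Applying $\delta_b$ to the definition of $\delta_a^*(r)$, for homogeneous $r\in A_{(a,b)}$, gives
\begin{equation}\label{star}
p_{ab}\,r-q^{(\beta_a-\beta_b,\deg r)}r\,p_{ab}=\delta_b\delta_a^*(r)-q^{-(\beta_a,\beta_b)}\delta_a^*\delta_b(r).
\end{equation}
Let $\mathcal N_{ab}$ be the module of all $c\in A_{(a,b)}$ of degree $\beta_a+\beta_b$ such that $cr=q^{(\beta_a-\beta_b,\deg r)}rc$ for all such $r$. We claim that $\mathcal N_{ab}$ has rank at most one, and is zero unless $a$ and $b$ are neighbours.

Let $\mathbf n$ be the leading exponent of a nonzero $c\in\mathcal N_{ab}$. Put $\mathbf v=e_a+e_b-\mathbf n$ and $\mu_k=\sum_{l\le k}v_l\beta_l$. Then $\mu_a=\beta_a=-u_a\alpha_{i_a}$ and $\mu_b=0$. For $a<k<b$, comparing the leading terms of $cx_k$ and $x_kc$ gives $(\mu_{k-1}+\mu_k,\beta_k)=0$. Hence $\mu_k=s_{\beta_k}\mu_{k-1}$, and by induction
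\[
\mu_k=-u_k\alpha_{i_a},\qquad n_k=-\langle\alpha_{i_a},\alpha_{i_k}^\vee\rangle\qquad(a<k<b).
\]
So $\mathbf n$ is determined. The condition $n_k\ge0$ forces $i_k\ne i_a$, and $\mu_{b-1}+\beta_b=0$ forces $i_b=i_a$. This proves the claim.

(i) Suppose that one of the two occurrences is missing. By induction on $b-a$, either $\delta_b$ or $\delta_a^*$ vanishes on $A_{(a,b)}$. Then $p_{ab}\in\mathcal N_{ab}=0$ by \eqref{star}.

(ii) Assume that the subalgebras on the first $b-1$ generators have been identified. If $i_b$ has not occurred before, both derivations $\delta_b$ vanish by (i). Otherwise let $a_0<b$ be the neighbour of $b$. By (i) and \eqref{star}, the two versions of $p_{a_0b}$ lie in $\mathcal N_{a_0b}$. Neither is divisible by $\hbar$, so they agree once $x_b$ is multiplied by a unit. For $a=a_0-1,a_0-2,\dots$ in turn, \eqref{star} shows that the two versions of $p_{ab}$ differ by an element of $\mathcal N_{ab}=0$.
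\end{proof}

\begin{lemma}\label{nonreduced}
Suppose that $(i_1,\dots,i_n)$ is not reduced, but that $(i_1,\dots,i_{n-1})$ and $(i_2,\dots,i_n)$ are. In a nondegenerate algebra of this type, $p_{1n}$ is a unit of $R$.
\end{lemma}
\begin{proof}
By Lemma \ref{unique}, it suffices to construct one such algebra. Put $i=i_1$ and $d=(\alpha_i,\alpha_i)/2$, and let $x_k=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})\in U_q(\g)$. The assumptions give $s_{i_2}\cdots s_{i_{n-1}}\alpha_{i_n}=\alpha_i$. By \cite[Proposition 8.20]{Jan}, we get $x_n=T_i(E_i)=-F_iK_i$.

Every pair of indices other than $(1,n)$ lies in a reduced subword, so its relation has the required form and is nondegenerate. The remaining relation is
\[
x_nx_1-q^{2d}x_1x_n=q^{2d}\,\frac{K_i^2-1}{q^d-q^{-d}}.
\]
By the triangular decomposition, the ordered monomials in $K_i^2,x_1,\dots,x_n$ form a basis of the $R$-algebra that these elements generate. Its quotient by the normal element $K_i^2$ is the required algebra.
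\end{proof}

\subsection{Deleting a letter}

\begin{proposition}\label{letter}
Let $A$ be nondegenerate of type $\mathbf i$ and satisfy H3. Let $\mathbf i'$ be $\mathbf i$ with its $j$th letter removed. In the notation of Theorem \ref{delete}, put
\[
y_k=x_k'\quad(k<j),\qquad y_k=x_k'\,x_j^{-\langle\beta_k,\beta_j^\vee\rangle}\quad(k>j).
\]
The $y_k$ generate a nondegenerate algebra $A'$ of type $\mathbf i'$ which satisfies H3. Moreover $A[x_j^{-1}]=\bigoplus_{n\in\Z}A'x_j^n$, and $x_jy=q^{-(\beta_j,\deg y)}yx_j$ for homogeneous $y\in A'$.
\end{proposition}
\begin{proof}
The degree $\beta_k'$ of $y_k$ is $\beta_k$ for $k<j$ and $s_{\beta_j}\beta_k$ for $k>j$. These are the roots attached to $\mathbf i'$. In both cases $y_k$ has $\Theta$-degree $-(\beta_j,\beta_k')$. Give an element of $\Theta$-degree $n$ and degree $\mu$ the new degree $(n+(\beta_j,\mu))/(\beta_j,\beta_j)$. Then $x_j$ has new degree $1$ and every $y_k$ has new degree $0$. So $A'$ is the part of new degree $0$, and the ordered monomials in the $y_k$ are a basis of it. This proves the last sentence of the proposition. Condition H3 follows from Theorem \ref{delete}.

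\emph{The relations.} Let $a<b$ be different from $j$, and put $\lambda=q^{-(\beta_a,\beta_b)}$. We claim that $x_b'x_a'-\lambda x_a'x_b'$ lies in the algebra generated by $x_j^{\pm1}$ and the $x_k'$ with $a<k<b$.

If $b<j$, apply the homomorphism $f$ of \eqref{cauchon} to the relation in $A$. If $a>j$, use the same homomorphism for the reverse presentation, built from $\delta_j^*$. If $a<j<b$, these two formulas show that
\[
r_a:=x_a-x_a'\in A_{(a,j]}[x_j^{-1}],\qquad r_b:=x_b-x_b'\in A_{[j,b)}[x_j^{-1}].
\]
Therefore
\[
x_b'x_a'-\lambda x_a'x_b'=p_{ab}-\delta_b(r_a)+\lambda\delta_a^*(r_b)+r_br_a-\lambda r_ar_b\in A_{(a,b)}[x_j^{-1}].
\]
By Theorem \ref{delete} applied to $A_{(a,b)}$, this algebra has the required generators. The claim follows.

Multiplying by the appropriate power of $x_j$ changes $\lambda$ into $q^{-(\beta_a',\beta_b')}$ and gives a relation of new degree $0$. Hence $A'$ is of type $\mathbf i'$.

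\emph{Nondegeneracy.} Let $a<b$ be neighbours in $\mathbf i'$. There are three cases.

If $j\notin(a,b)$, the new relation is the image of the old one under one of the two homomorphisms above, up to a power of $x_j$. It is not divisible by $\hbar$, by \eqref{cauchon}.

If $a<j<b$ and $i_j\ne i_a$, then $p_{aj}=p_{jb}=0$ by Lemma \ref{unique}(i). So $x_a'=x_a$ and $x_b'=x_b$, and the relation is unchanged up to a power of $x_j$.

Finally let $a<j<b$ and $i_j=i_a$. Put $c_1=p_{aj}$ and $c_2=p_{jb}$; neither is divisible by $\hbar$. By Lemma \ref{unique}(i), $x_j$ commutes up to powers of $q$ with the other generators of $A_{(a,b)}$. For $r=x_j^{-1}c_2$ we find
\[
rx_j-q^{-(\beta_j,\beta_b)}x_jr=q^{-(\beta_j,\beta_b)}\bigl(q^{-(\beta_j,\beta_j)}-1\bigr)c_2 .
\]
So $r_b=\kappa x_j^{-1}c_2$ for a unit $\kappa\in R$. Since $\delta_a^*(x_j)$ is a unit times $c_1$, there is a unit $\kappa'$ with
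\[
\delta_b'(x_a)=p_{ab}+\lambda\delta_a^*(r_b)\in\kappa'x_j^{-2}c_1c_2+x_j^{-1}A_{(a,b)}.
\]
The product $c_1c_2$ is nonzero modulo $\hbar$, and it is a combination of ordered monomials not involving $x_j$. Hence $\delta_b'$ is nonzero modulo $\hbar$ on $A_{[a,b)}[x_j^{-1}]$. But $\delta_b'$ kills $x_j$. It also kills the $x_k'$ with $a<k<b$, by Lemma \ref{unique}(i) for $A'$. So $\delta_b'(x_a')$ is not divisible by $\hbar$.
\end{proof}

\subsection{The fibres}

Fix a reduced word $\mathbf i$ for $u$. Call $w\subseteq\iv1N$ \emph{positive} if, for every $j$, the letter $i_j$ followed by the letters $i_b$ with $b\in w$ and $b>j$ is a reduced word. Each $v\le u$ is spelled by exactly one positive subset $w_v$ \cite[Lemma 3.5]{MR}. These subsets are the Cauchon diagrams of the generic algebra \cite{MC}.

Let $\mathfrak u^v$ be the quotient of $\bar U^v$ by the $\ell$th powers of its root vectors. Let $\mathfrak A(u,v)$ be the algebra generated by $\mathfrak u^v$ and elements $g_j$, for $j\notin w_v$, with relations
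\begin{equation}\label{presentation}
g_j^\ell=1,\qquad g_jg_k=\epsilon^{-(\beta_j,\beta_k)}g_kg_j\quad(k<j),\qquad g_jy=\epsilon^{-(\beta_j,\deg y)}yg_j\quad(y\in\mathfrak u^v).
\end{equation}
It is graded by $Q/\ell Q$, with $\deg g_j=\beta_j$.

\begin{theorem}\label{schubert}
Let $A=U^u$. The diagram of any point $\chi$ is $w_v$ for some $v\le u$. For this $v$ there are $Q/\ell Q$-graded isomorphisms
\[
A_\chi\cong\mathfrak A(u,v),\qquad \hat A_\chi\cong\hat U^v[[\tau_j\mid j\notin w_v]]\rtimes\C_M[\Gamma],
\]
where $\hat U^v$ is the completion at the origin and $\Gamma$ acts as in \eqref{presentation}. Conversely, every $\mathfrak A(u,v)$ with $v\le u$ is a central fibre of $\bar U^u$.
\end{theorem}
\begin{proof}
Run the algorithm of Section \ref{algorithm}, using Proposition \ref{letter} at each white index. Multiplying the later generators by powers of the inverted variable affects neither the colours nor the subsequent localisations.

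When the index $j$ is reached, we have a nondegenerate algebra $A'$ whose type is $(i_1,\dots,i_j)$ followed by the later black letters. The later white variables $t_k$ are adjoined to it. Each $t_k$ acts on $A'$, and on the white variables of smaller index, by $q^{-(\beta_k,\deg)}$.

We show by downward induction on $j$ that $i_j$ followed by the later black letters is a reduced word. The later black letters form a reduced word, by the induction hypothesis. If the assertion fails, take the shortest non-reduced initial segment, ending at the black index $b$. By Lemma \ref{nonreduced}, $\delta_b(x_j)$ is a unit of $R$ in $A'$. Then only one product in \eqref{bracket} is nonzero, and $\{X_b,X_j\}$ is a nonzero constant modulo $X_b$. This is impossible, because $X_b$ lies in the proper Poisson ideal $\mathfrak p$. So the diagram is positive, say equal to $w_v$.

At the end, $A'$ is nondegenerate and its type is a reduced word for $v$. By Lemma \ref{unique}(ii) it is isomorphic to $U^v$. Thus $C$ is $U^v$ with the $t_j^{\pm1}$ adjoined as above. Proposition \ref{chart}(ii) now gives both isomorphisms, with $\tau_j=t_j^\ell-1$ and $g_j=t_j(1+\tau_j)^{-1/\ell}$.

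Conversely, given $v\leq u$, apply Proposition \ref{letter} at the indices outside $w_v$ in decreasing order. This gives a localisation of $U^u$ of the same form. Its fibre at $o$ is $\mathfrak A(u,v)$.
\end{proof}

\begin{remark}
The algebra of $m\times n$ quantum matrices is $U^u$ for a Grassmannian permutation $u$, so Theorem \ref{schubert} gives all its fibres for every odd $\ell$. The transverse algebras need not be quantum matrix algebras. For $m=n$, the longest element of $S_{n+1}$ lies below $u$. So the whole nilpotent part of the small quantum group of $\mathfrak{sl}_{n+1}$ occurs as one of the $\mathfrak u^v$.
\end{remark}

\section{Quantised function algebras}

Keep the assumptions on $\ell$. Let $G$ be the simply connected group with Lie algebra $\g$, and let $u_0$ be the longest element of $W$. Put $\bar U^+=\bar U^{u_0}$ and $\mathfrak A(v)=\mathfrak A(u_0,v)$.

The quantised function algebra $\oh_\epsilon[G]$ is a finite module over a central copy of $\C[G]$. Write $\oh_\epsilon[G](g)$ for its fibre at $g\in G$. We use two results of De Concini and Lyubashenko \cite[Sections 4, 6 and 9]{DL}; see also \cite{DP97,BG02}.
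\begin{itemize}
\item The fibres at two points of the same double Bruhat cell are isomorphic.
\item The localisation of $\oh_\epsilon[G]$ to the big cell is $(\bar U^+\otimes\bar U^+)\rtimes P$. Here $\lambda\in P$ acts on elements of degree $\mu$, in either factor, by $\epsilon^{(\lambda,\mu)}$, and we have identified $\bar U^-$ with $\bar U^+$. The functions on the big cell correspond to $Z_0\otimes Z_0\otimes\C[\ell P]$.
\end{itemize}

\begin{theorem}\label{OG}
The fibres $\oh_\epsilon[G](g)$, for $g\in G$, are up to isomorphism exactly the skew group algebras
\[
\bigl(\mathfrak A(v)\otimes\mathfrak A(v')\bigr)\rtimes P/\ell P,\qquad v,v'\in W,
\]
where $\lambda$ acts in degree $\mu$ by $\epsilon^{(\lambda,\mu)}$. The fibres of the quantum Borel subalgebra $\bar U^+\rtimes Q$ over $Z_0\otimes\C[\ell Q]$ are exactly the algebras $\mathfrak A(v)\rtimes Q/\ell Q$, for $v\in W$.
\end{theorem}
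\begin{proof}
Every double Bruhat cell meets the big cell, so we may assume that $g$ lies in the big cell. It then corresponds to two points $\chi,\chi'$ of $\mathrm{MaxSpec}\,Z_0$ and a character of $\ell P$, and all such triples occur. After rescaling the elements of $P$, the fibre is
\[
\bigl(U^+_\chi\otimes U^+_{\chi'}\bigr)\rtimes P/\ell P .
\]
The isomorphisms of Theorem \ref{schubert} preserve the $Q/\ell Q$-grading, so they commute with the action of $P/\ell P$. This proves the first statement. The second is proved in the same way.
\end{proof}

The elements $v$ and $v'$ are found by applying the algorithm of Section \ref{algorithm} to $\chi$ and $\chi'$.

\subsection{Example: the central fibres of $U_\epsilon^+(\mathfrak{so}_5)$}

Take the word $(1,2,1,2)$ with $\alpha_1$ short, and let $\ell$ be odd. The commutation matrix is
\[
M=\left(\begin{smallmatrix}0&2&0&-2\\-2&0&2&0\\0&-2&0&2\\2&0&-2&0\end{smallmatrix}\right),
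\]
as in \cite[Section 5.1]{LLR}. Its kernel modulo $\ell$ is spanned by $e_1+e_3$ and $e_2+e_4$. There are eight positive diagrams. Theorem \ref{schubert} and Corollary \ref{blocks} give the following list.
\[
\begin{array}{llccl}
v&w_v&\text{simples}&\text{dimension}&\text{fibre}\\\hline
1&\emptyset&\ell^2&\ell&M_\ell(\C)^{\ell^2}\\
s_1,\ s_2&\{1\},\ \{2\}&\ell&\ell&M_\ell\bigl(\C[y]/\langle y^\ell\rangle\bigr)^{\ell}\\
s_1s_2,\ s_2s_1&\{1,2\},\ \{2,3\}&1&\ell&M_\ell\bigl(\C[y,y']/\langle y^\ell,y'^{\,\ell}\rangle\bigr)\\
s_1s_2s_1,\ s_2s_1s_2&\{1,2,3\},\ \{2,3,4\}&\ell&1&\mathfrak u^v\rtimes\Z/\ell\Z\\
u_0&\{1,2,3,4\}&1&1&\mathfrak u^{u_0}
\end{array}
\]
In the second and third rows, $y$ and $y'$ are the central monomials of $C$ whose exponents are $e_1+e_3$ or $e_2+e_4$ and which involve a black variable. Each fibre in the fourth row is a single block, and all its Cartan invariants equal $\ell^2$.

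The $\ell$-dimensional module constructed in \cite[Section 5.1]{LLR} belongs to the diagram $\{2\}$. Its projective cover over the fibre is therefore uniserial of length $\ell$, with all composition factors isomorphic.

\begin{thebibliography}{MNTY24}

\bibitem[AD94]{AD} J.~Alev and F.~Dumas. Sur le corps des fractions de certaines alg\`ebres quantiques. {\em J. Algebra}, 170:229--265, 1994.

\bibitem[BG02]{BG02} K.~A. Brown and I.~Gordon. The ramifications of the centres: quantised function algebras at roots of unity. {\em Proc. London Math. Soc.}, 84:147--178, 2002.

\bibitem[BG03]{BG03} K.~A. Brown and I.~Gordon. Poisson orders, symplectic reflection algebras and representation theory. {\em J. Reine Angew. Math.}, 559:193--216, 2003.

\bibitem[BY18]{BY} K.~A. Brown and M.~T. Yakimov. Azumaya loci and discriminant ideals of PI algebras. {\em Adv. Math.}, 340:1219--1255, 2018.

\bibitem[CGGS20]{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky, and J.~Simental. Algebraic weaves and braid varieties. arXiv:2012.06931.

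\bibitem[Cau03]{Cau} G.~Cauchon. Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques. {\em J. Algebra}, 260:476--518, 2003.

\bibitem[DKP92]{DKP92} C.~De Concini, V.~G. Kac, and C.~Procesi. Quantum coadjoint action. {\em J. Amer. Math. Soc.}, 5:151--189, 1992.

\bibitem[DKP95]{DKP95} C.~De Concini, V.~G. Kac, and C.~Procesi. Some quantum analogues of solvable Lie groups. In {\em Geometry and analysis (Bombay, 1992)}, 1995. arXiv:hep-th/9308138.

\bibitem[DL94]{DL} C.~De Concini and V.~Lyubashenko. Quantum function algebra at roots of 1. {\em Adv. Math.}, 108:205--262, 1994.

\bibitem[DP93]{DP93} C.~De Concini and C.~Procesi. Quantum groups. In {\em Lecture Notes in Math.} 1565, pages 31--140. Springer, 1993.

\bibitem[DP97]{DP97} C.~De Concini and C.~Procesi. Quantum Schubert cells and representations at roots of 1. In {\em Algebraic groups and Lie groups}, pages 127--160. Cambridge University Press, 1997.

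\bibitem[GLS13]{GLS} C.~Gei{\ss}, B.~Leclerc, and J.~Schr\"oer. Cluster structures on quantum coordinate rings. {\em Selecta Math.}, 19:337--397, 2013.

\bibitem[GY17]{GY17} K.~R. Goodearl and M.~T. Yakimov. Quantum cluster algebra structures on quantum nilpotent algebras. {\em Mem. Amer. Math. Soc.}, 247(1169), 2017.

\bibitem[GY21]{GY21} K.~R. Goodearl and M.~T. Yakimov. Integral quantum cluster structures. {\em Duke Math. J.}, 170:1137--1200, 2021.

\bibitem[Gor00]{Gor} M.~Gorelik. The prime and the primitive spectra of a quantum Bruhat cell translate. {\em J. Algebra}, 227:211--253, 2000.

\bibitem[Jan96]{Jan} J.~C. Jantzen. {\em Lectures on quantum groups}. American Mathematical Society, 1996.

\bibitem[KL79]{KL} D.~Kazhdan and G.~Lusztig. Representations of Coxeter groups and Hecke algebras. {\em Invent. Math.}, 53:165--184, 1979.

\bibitem[LLR23]{LLR} S.~Launois, S.~A. Lopes, and A.~Rogers. A deleting derivations algorithm for quantum nilpotent algebras at roots of unity. arXiv preprint, April 2023.

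\bibitem[MR04]{MR} R.~J. Marsh and K.~Rietsch. Parametrizations of flag varieties. {\em Represent. Theory}, 8:212--242, 2004.

\bibitem[MC10]{MC} A.~M\'eriaux and G.~Cauchon. Admissible diagrams in $U_q^w(\g)$ and combinatoric properties of Weyl groups. {\em Represent. Theory}, 14:645--687, 2010.

\bibitem[MNTY24]{MNTY} G.~Muller, B.~Nguyen, K.~Trampel, and M.~Yakimov. Poisson geometry and Azumaya loci of cluster algebras. {\em Adv. Math.}, 453, 2024.

\bibitem[Pan01]{Pan1} A.~N. Panov. Quantum solvable algebras. Ideals and representations at roots of 1. arXiv:math/0105250.

\bibitem[Pan03]{Pan2} A.~N. Panov. Irreducible representations of quantum solvable algebras at roots of 1. arXiv:math/0305376.

\bibitem[Tan26]{Tang} X.~Tang et al. Central fibers of quantum skew-symmetric matrices at roots of unity. arXiv:2611.35300.

\end{thebibliography}

\end{document}
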